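# Interfacial structure at a two-dimensional wedge filling transition with random bonds: breather mode and exact correlation length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lateral structure of an interface near two-dimensional wedge filling in the presence of quenched random bonds, without using the replica method. For every bounded, finite-range binding potential with a nonzero contact angle, we prove that the interface converges to a flat meniscus of random height, and we find the universal scaling function of the profile. The meniscus width diverges as $(\theta-\alpha)^{-2}$, with an amplitude set by the sample-to-sample variance of the planar wall free energy. Wedge covariance therefore holds for the shape of the height distribution but not, in general, for its scale. For contact potentials we obtain the correlation length across the wedge exactly, at all angles and disorder strengths. Strong disorder moves its non-thermodynamic singularity from $\theta=2\alpha$ to $\theta=3\alpha$.

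## I. Introduction

A wedge whose walls are tilted by $\alpha$ fills with liquid when the contact angle $\theta$ falls to $\alpha$ [2]. In two dimensions the midpoint height is then distributed like the thickness of a planar wetting layer with contact angle $\theta-\alpha$, a property called wedge covariance [3]. Extending Ref. [4], Romero-Enrique, Parry and Greenall [1] showed for pure systems that the profile and correlations are governed by the length

$$\xi_F=\frac1{2\Sigma\alpha(\theta-\alpha)},\tag{1}$$

where $\Sigma$ is the stiffness. For contact potentials it replaces the planar correlation length when $\theta<2\alpha$. They related it to a breather mode, in which a flat meniscus fluctuates only through its height, and they anticipated the same picture with random bonds. Covariance in pure systems was later traced to relativistic invariance [5].

With random bonds, the averaged midpoint distribution was calculated for contact potentials [7] by Kardar's replica method [6]. Barraquand and Le Doussal [8] described the midpoint of a bound polymer sample by sample, including its unbinding by a force. They used the Brownian stationary state of the half-space Kardar–Parisi–Zhang (KPZ) equation, proved in Ref. [9]. Planar localization and free energy fluctuations are treated in Refs. [10–13]. To our knowledge, neither the lateral structure in a disordered wedge nor the effect of a general potential on filling has been derived.

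We prove two main results. The first holds for any bounded potential of finite range. As $\alpha\uparrow\theta$ at a fixed wall, the height $l(x)$ above the substrate obeys

$$\frac{l(s\xi_F)}{\alpha\xi_F}\to(L-|s|)_+,\qquad \xi_F=\frac{\sigma^2}{\Sigma^2\alpha^2(\theta-\alpha)^2}.\tag{2}$$

The convergence is that of finite-dimensional distributions, together with all moments. Here $L$ is the location of the maximum of $\sqrt2B(y)-2y$ on $y\ge0$, with $B$ a standard Brownian motion. The constant $\sigma^2$ is the variance per unit length of the planar wall free energy, in thermal units.

The second concerns contact potentials with disorder strength $\Delta$. For $\alpha<\theta\le2\alpha+\min(\alpha,\Delta/2)$, the averaged profile and correlations decay at the exact rate

$$\frac1{\xi_F}=\begin{cases}\Sigma\alpha(\theta-\alpha)^2/\Delta,&\theta-\alpha\le\Delta,\\ \Sigma\alpha\,[2(\theta-\alpha)-\Delta],&\theta-\alpha\ge\Delta.\end{cases}\tag{3}$$

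For larger $\theta$ the rate does not depend on $\alpha$. The results of Ref. [1] are recovered as $\Delta\to0$.

Section II defines the model. Sections III and IV treat contact and general potentials. Equation (2) is proved in Sec. V and Eq. (3) in Sec. VI, and Sec. VII concludes.

## II. The formalism

We use the shallow wedge Hamiltonian

$$\beta H=\int dx\Big\{\frac\Sigma2\Big(\frac{dy}{dx}\Big)^2+W(y-\alpha|x|)-V(x,y)\Big\},\tag{4}$$

where $V$ is Gaussian white noise of variance $\Delta$. The potential $W$ is bounded and vanishes above a height $b$. Measuring $x$, heights and angles in units of $1/\Sigma\Delta^2$, $1/\Sigma\Delta$ and $\Delta$ sets $\Sigma=\Delta=1$.

White noise is invariant under shear. In terms of $l=y-\alpha|x|\ge0$, the wedge is thus a planar problem with an extra weight $e^{2\alpha l(0)}$, as in Ref. [3]. The planar propagator $Z_{x,x'}(l,l')$ is the Itô solution of

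$$\partial_{x'}Z=\tfrac12\partial_{l'}^2Z-WZ+VZ,\qquad \partial_{l'}Z|_{l'=0}=(u-\tfrac12)Z .\tag{5}$$

We write $\mathbb P,\mathbb E$ for the disorder, $Q,\langle\cdot\rangle$ for the Gibbs measure, and $\|A\|_p=(\mathbb E\langle|A|^p\rangle)^{1/p}$. A free interface has growth rate $-1/24$, so the contact angle is defined by

$$\lim_{x\to\infty}x^{-1}\mathbb E\ln Z_{0,x}(0,0)=f_\theta,\qquad f_\nu\equiv\tfrac12\nu^2-\tfrac1{24}.\tag{6}$$

We assume $0<\alpha<\theta$ and put $\epsilon=\theta-\alpha$. A contact potential has $W=0$ and $u=-\theta$ [6,13]. The interface is pinned to the wall at $\pm X$, with $X\to\infty$.

Below, $I=[0,b+1]$. The symbol $\mathcal N$ denotes a nonnegative random variable whose moments are all finite, uniformly in the lengths involved. It may change from line to line. For a sequence of such variables, $\sup_k(\mathcal N_k-\delta k)_+$ is again one. We use four standard properties.

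(a) The weight of a set of paths has the pure weight as its mean. It depends only on $V$ in the region visited, and it increases with $V$. The Harris–FKG inequality therefore applies.

(b) Two interfaces in one sample can exchange their continuations where they meet, without changing the product of their weights. Interfaces with ordered starting heights can thus be coupled so that they stay ordered and coincide after meeting. Also, $Z(l',y)/Z(l,y)$ increases with $y$ when $l'>l$.

(c) Fix $\delta>0$ and a bounded interval. For all $x,x'$ in it with $x'-x\ge1$, all $l\in I$ and all $l'$,

$$\Big|\ln Z_{x,x'}(l,l')+\frac{l'^2}{2(x'-x)}\Big|\le\mathcal N+\delta l'^2.\tag{7}$$

This $\mathcal N$ depends only on the disorder in the interval and has all exponential moments. The same holds with the ends exchanged, or without a wall [14].

On the half-line, Eq. (7) is obtained in the usual way. The chaos series gives Hölder estimates and uniform positive moments of $Z/\mathbb EZ$ [10]. Gaussian concentration gives uniform negative moments [15]. Kolmogorov's criterion then gives the supremum, with $\delta l'^2$ absorbing the sum over cells. A bounded $W$ changes $\ln Z$ by a bounded amount.

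Let $\Psi(l,x)=\int Z_{x,x'}(l,l')\Psi(l',x')dl'$ be a positive solution. Expressing both sides below through $\Psi(\cdot,t+1)$, Eq. (7) gives the Harnack inequality

$$\Psi(l,t)\le e^{\mathcal N}\Psi(l',t'),\qquad l,l'\in I,\quad 2\le t-t'\le3,\tag{8}$$

with one $\mathcal N$ for each unit interval of $t$.

(d) Without a wall, for every $\mu>0$, the $\mu$th moments of $Z_{0,T}(0,0)$ and $\int Z_{0,T}(0,l)dl$ both equal [16]

$$e^{T\Lambda_0(\mu)+o(T)},\qquad\Lambda_0(\mu)=(\mu^3-\mu)/24.\tag{9}$$

By shear invariance, the law of $Z_{0,T}(l,l')e^{(l-l')^2/2T}$ does not depend on $l,l'$.

## III. Exact results for contact potentials

Let $W=0$ and, for now, let $u$ be arbitrary. Define
$$g(l)=\int Z_{0,T}(l,l')e^{B(l')-wl'}dl',$$
with $B$ independent of $V$. For $\lambda=u+w$ and any functional $\mathcal F\ge0$, we claim that

$$\mathbb E\{g(0)^\lambda\mathcal F[g/g(0)]\}=e^{T\Lambda(u,w)}\,\mathbb E\,\mathcal F[e^{B(l)-wl}],\qquad \Lambda=\frac{u^3+w^3}6-\frac{u+w}{24}.\tag{10}$$

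The case $\lambda=0$ is the stationarity proved in Ref. [9]. Identities of this kind without a wall are due to Rains and to Emrah, Janjigian and Seppäläinen [17].

To prove Eq. (10), consider the half-space log-gamma polymer, with $z(0,0)=1$ and

$$z(i,j)=\omega_{ij}[z(i-1,j)+z(i,j-1)]\quad(i>j\ge1),\qquad z(j,j)=\omega_{jj}z(j,j-1).$$

The bulk weights, the diagonal weights and the ratios $z(i,0)/z(i-1,0)$ are independent inverse gamma variables of shapes $2\varrho$, $\varrho+u$ and $\varrho+w$. For $k=\varrho-\frac12\to\infty$ and $N=Tk^2/2$, the process $k^{2N+kl}z(N+kl,N)$ converges in law to $g(l)$ (Ref. [9], Sec. 5).

Each row contributes two factors to $z(N,N)$, namely $\omega_{jj}$ and the first horizontal ratio of the preceding row. Weighting these by their $\lambda$th powers changes their shapes to $\varrho-w$ and $\varrho-u$. It multiplies the total mass by

$$r_k=\frac{\Gamma(\varrho-u)\Gamma(\varrho-w)}{\Gamma(\varrho+u)\Gamma(\varrho+w)}.$$

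The Burke property [18] now applies to each square of the row. It says that if the incoming horizontal ratio $\mathsf U$, the incoming vertical ratio $\mathsf V$ and $\omega$ are independent with shapes $\varrho+w$, $\varrho-w$, $2\varrho$, then so are the two outgoing ratios and the dual weight $(\mathsf U^{-1}+\mathsf V^{-1})^{-1}$. By induction, the ratios in row $N$ have their initial law after reweighting by $z(N,N)^\lambda$. Stirling's formula gives $(k^{2\lambda}r_k)^N\to e^{T\Lambda}$.

It remains to check uniform integrability. The same induction shows that the dual weights with $i\le N$, the first horizontal ratios and the vertical ratios in column $N$ are independent. In these variables $1/z$ obeys the original recursion, run backwards from that column, with parameters $(-u,-w)$. The reweighted law of $k^{2N}z(N,N)$ is thus an unweighted law for those parameters, and it converges to a law on $(0,\infty)$. This tightness is the required uniform integrability, and Eq. (10) follows.

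We need three consequences. Give the left end an independent weight $e^{B'(l)-vl}$, and write the total weight as $\mathcal Z(u;v,w)=g(0)Y$. After reweighting by $g(0)^\lambda$, $Y$ has the law of $\int_0^\infty e^{\sqrt2B-(v+w)l}dl$, whose inverse is a gamma variable of shape $v+w$ [19]. Exchanging the two ends, we get for $w>\max(u,-v)$

$$\mathbb E\,\mathcal Z(u;v,w)^{u+v}=e^{T\Lambda(u,v)}\,\Gamma(w-u)/\Gamma(v+w).\tag{11}$$

Second, for $w>\max(0,u)$ and small $|\gamma|$,

$$e^{-T\Lambda(u,w)}\,\mathbb E\,g(0)^{\lambda+\gamma}\le Ce^{T(\gamma f_w+C\gamma^2)}.\tag{12}$$

To see this, fix a small $r>0$ and set $v=w+\gamma/r$, $q=(r\lambda+\gamma)/(1-r)$. Then $g(0)^{\lambda+\gamma}=[g(0)^\lambda Y^{-q}]^{1-r}[\mathcal Z^{u+v}]^r$. Now use Hölder's inequality, Eqs. (10) and (11), and $\partial_w\Lambda=f_w$.

Third, take $u=-\theta$ and $\mathcal F=[g(l)/g(0)]^\lambda$, and expand Eq. (10) to second order in $\lambda=w-\theta$. The quantity $-\partial_w\ln g(l)$ is the mean final height $\langle l(T)\rangle_l$ of a path started at $l$. At $w=\theta$ we therefore find

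$$\mathrm{Var}\ln g(l)=\theta T-l+2\,\mathbb E\langle l(T)\rangle_l .\tag{13}$$

For $l=0$ this is the identity of Gu and Tao [10].

Return to the wedge, with $u=-\theta$, and give its distant ends the stationary weights $e^{B-\theta l}$. The segment $[0,x]$ then has weight $\mathcal Z(-\theta;v,\theta)$ with $v=\theta-2\alpha$. The midpoint density is

$$Q(l(0)\in dl)\propto e^{\sqrt2B(l)-2\epsilon l}dl,\tag{14}$$

as for a force applied at the midpoint [8]. Covariance thus holds for the whole random density. Define

$$\kappa(\epsilon)=\lambda(2\epsilon-\lambda)\ \text{ with }\ \lambda=\min(\epsilon,1),\qquad \alpha_*=\max\Big(\frac\theta3,\frac{2\theta-1}4\Big).\tag{15}$$

Then $\kappa$ is the decay rate of $\mathbb EQ(l(0)>y)$. Indeed, this Gibbs probability is a ratio $Y_y/Y_0$ of integrals of Eq. (14), and FKG bounds its mean by $\mathbb EY_y^\lambda\,\mathbb EY_0^{-\lambda}=Ce^{-\kappa y}$. Adding a drift $2\lambda$ to the exponent on $[0,y]$, at cost $e^{-\lambda^2y}$, attains the rate.

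Let $\tau$ be the first contact with the wall to the right of the apex. Write $Q(\tau>x)=\mathcal Z_0/\mathcal Z$, where $\mathcal Z_0$ counts the paths that avoid the wall. The ratio is at most one, so FKG bounds its mean by $\mathbb E\mathcal Z_0^\lambda\,\mathbb E\mathcal Z^{-\lambda}$.

Since $\mathcal Z_0$ does not depend on $u$, we have $\mathcal Z_0\le\mathcal Z(\lambda-v;v,\theta)$. For $\alpha\ge\alpha_*$ we also have $v\le\theta-\lambda$, so $\mathcal Z\ge\mathcal Z(-\theta;\theta-\lambda,\theta)$. Both moments are given by Eq. (11), and $\Lambda(\lambda-v,v)+\Lambda(-\theta,\theta-\lambda)=-\alpha\kappa$. Hence

$$\mathbb EQ(\tau>x)\le\frac{\Gamma(2\epsilon-\lambda)\Gamma(2\theta)}{\Gamma(2\epsilon)\Gamma(2\theta-\lambda)}\,e^{-\alpha\kappa(\epsilon)x}.\tag{16}$$

By (b), the left side increases with $\alpha$, so the bound at $\alpha_*$ also covers smaller angles.

This identifies the thermodynamic limit. By (b), $Z_{0,X}(l,0)/Z_{0,X}(0,0)$ increases with $X$. At $\alpha=0$, pinning the end at $X$ changes the law of $l(0)$ by at most $Q(\tau>X)$, which tends to zero. The limiting ratio therefore has the law of $e^{B-\theta l}$, and pinned ends give the state used above.

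For later comparison, place a contact wall of angle $\nu$ at height $b$. Let $\Psi^\nu$ be its limiting solution, written as

$$\Psi^\nu(b+y,0)=e^{B^\nu(y)-\nu y},\qquad \Psi^\nu(b,t)=e^{-f_\nu t-F^\nu(t)}.$$

The process $F^\nu$ has stationary increments. Equation (12) gives $\|F^\nu(t)\|_p\le C\sqrt t$ for $t\ge1$. With Eq. (8) and dyadic chaining, we get

$$\Big\|\sup_{t'\le t}|F^\nu(t')|\Big\|_p\le C_p\sqrt t\qquad(t\ge1).\tag{17}$$

## IV. Results for potentials of finite range

For general $W$ no exact solution is available. We show first that the interface is localized at a planar wall, and then that the wall free energy is diffusive. Ginsburg [12] proved related statements for lattice polymers.

The quantity $\underline Z_{x,x'}=\inf_{l\in I}\int_IZ_{x,x'}(l,l')dl'$ is supermultiplicative, with independent factors. By Eq. (8), it has the same growth rate as $Z_{0,x}(l,l')$ with $l,l'\in I$. In particular the limit in Eq. (6) exists. Given $f'<f_\theta$, split $[0,k]$ into long blocks. A random walk with positive drift and all moments has a minimum with all moments, so $\ln\underline Z_{0,k}\ge f'k-\mathcal N$ for all integers $k\ge1$.

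Let $\Phi(l,x)=Z_{x,X}(l,y)$ with $y\in I$ and $X\ge10$, and put $k=\lfloor X\rfloor-3$. The last bound and Eqs. (7) and (8) give

$$\Phi(b,t)\le e^{\mathcal N-f't}\Phi(b,-4)\quad(0\le t\le k),\qquad \Phi(l,k)\le e^{\mathcal N-f'k-l^2/10}\Phi(b,-4).$$

Choose $\nu$ with $f_\nu<f'$. By Eq. (17), both right sides are at most $e^{\mathcal N}\Phi(b,-4)\Psi^\nu$ at the corresponding points. Above height $b$, $\Phi$ and $\Psi^\nu$ solve the same equation. Stopping each path when it reaches $l=b$ or $x=k$ extends the inequality to the interior. Thus $\Phi(l,0)\le e^{\mathcal N-\nu l}\Phi(b,-4)$ for any $\nu<\theta$.

Insert this in $\Phi(b,-4)=\int Z_{-4,0}(b,l')\Phi(l',0)dl'$. By Eq. (7), heights $l'>R$ contribute at most half the integral, for a suitable $R$ with $R^2=O(\mathcal N+1)$. For $l'\le R$ we have $Z_{-4,0}(b,l')\le e^{\mathcal N+R^2}Z_{t,0}(l,l')$ whenever $l\in I$ and $-4\le t\le-1$. Hence $\Phi(b,-4)\le e^{\mathcal N}\Phi(l,t)$ there, which reverses Eq. (8).

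Combining translates of these bounds gives, simultaneously for all $X\ge2$ and $y\in I$,

$$\frac{Z_{0,X}(l,y)}{Z_{0,X}(b,y)}\le e^{\mathcal N-\nu l}\ \ (l\ge0),\qquad \Big|\ln\frac{Z_{t,X}(l,y)}{Z_{0,X}(b,y)}\Big|\le\mathcal N\ \ (l\in I,\ 0\le t\le1).\tag{18}$$

For $X<10$ this is just Eq. (7). The mirror image of Eq. (18) holds as well.

By (b) and Eq. (18), the limit $\Psi(l,x)=\lim_XZ_{x,X}(l,0)/Z_{0,X}(b,0)$ exists. So does the wedge state. Its midpoint density is proportional to $\Psi_L(l)\Psi_R(l)e^{2\alpha l}$, where $\Psi_L,\Psi_R$ are independent copies of $\Psi(\cdot,0)$.

Write $\Psi(b,t)=e^{-f_\theta t-F(t)}$. Applying Eq. (18) to both factors in $1=\int Z_{0,t}(b,l)\Psi(l,t)dl$ gives

$$|f_\theta t+F(t)-\ln Z_{0,t}(b,b)|\le\mathcal N\qquad(t\ge2).\tag{19}$$

So $F$ is centred and has stationary increments. Moreover, $F(kt)$ is a sum of $k$ independent centred variables, each within $O(1)$ of an increment of $F$ in every $L^p$. With $s_p(t)=\|F(t)\|_p$, Rosenthal's inequality and the independence give

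$$|s_2(kt)-\sqrt k\,s_2(t)|\le Ck,\qquad s_p(kt)\le C_p[\sqrt k\,s_2(t)+k^{1/p}s_p(t)+k].$$

Iterating the first relation shows that $s_2(t)^2/t$ has a finite limit $\sigma^2$. The second, with a large fixed $k$ and $p>2$, gives $s_p(t)\le C\sqrt t$. Thus $F$ also obeys Eq. (17). Lyapunov's theorem with $k\simeq n^{1/4}$ blocks gives Gaussian limits, and increments over disjoint intervals become independent by Eq. (19). The moment bounds give tightness. Therefore, locally uniformly in law,

$$n^{-1/2}F(nt)\to\sigma B(t).\tag{20}$$

For a contact wall, Eq. (13) at $l=0$ gives $\sigma^2=\theta$.

In general, let $m_r$ be the lower limit of the mean fraction of a long planar interface that lies below height $r$. Gaussian integration by parts identifies this fraction with the covariance, per unit length, of $\ln Z$ and $\int_{l\le r}V$. The Cauchy–Schwarz inequality then gives

$$\sigma^2\ge m_r^2/r.\tag{21}$$

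Equation (18) implies $m_{b+1}>0$, so $\sigma>0$.

## V. The breather mode picture

Let $\tau_t$ be the first position $x\ge t$ at which $l(x)\le b$. The weight $H(y,dt)$ of a first descent from $b+y$ to $b$ is the same for every wall. Hence

$$\Psi(b+y,0)=\int H(y,dt)\,e^{-f_\theta t-F(t)},\qquad e^{B^\nu(y)-\nu y}=\int H(y,dt)\,e^{-f_\nu t-F^\nu(t)}.\tag{22}$$

Paths that never descend contribute nothing. Indeed, $\sup_{l\ge b}\Psi(l,k)/\Psi^\nu(l,k)\to0$ as $k\to\infty$ for $\nu<\theta$, by Eqs. (17) and (18).

Fix $\delta>0$, then $\gamma\ll\delta$, then $\delta'\ll\gamma\delta$. For $\nu=\theta,\theta\pm\gamma$, the processes $|F|$, $|F^\nu|$ and $|B^\nu|$ are bounded by $\mathcal N$ plus $\delta'$ times their argument. We bound late descents using $\nu=\theta-\gamma$ in Eq. (22), and early ones using $\nu=\theta+\gamma$. The weight of $|\tau_0-y/\theta|>r$, in either $\Psi$ or $\Psi^\theta$, is then at most

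$$\exp\{-\theta y-\gamma\theta r+C(\gamma^2+\delta')(y+r)+\mathcal N\}.$$

Since $\Psi^\theta\ge e^{-\theta y-\delta'y-\mathcal N}$, a window of half-width $\delta y+\mathcal N$ carries most of $\Psi^\theta$. Comparing the integrands in this window gives $\Psi\ge e^{-\theta y-C\delta'y-\mathcal N}$. For both walls, and simultaneously for all $y$, we conclude that

$$Q_y(|\tau_0-y/\theta|>r)\le e^{-cr}\qquad(r\ge\delta y+\mathcal N),\tag{23}$$

where $Q_y$ refers to a path started at $b+y$.

*Rigidity.* Apply Eq. (23) at position $t$, conditionally on $l(t)$. In $L^p$, it shows that $\theta(\tau_t-t)$ equals $l(t)$ up to an arbitrarily small relative error and a constant.

If $\tau_0>t$, then $\tau_t=\tau_0$. If $\tau_0\le t$, the path restarts from a height in $I$. Equation (18) and its mirror image then bound the density of $l(t+2)$ by $e^{\mathcal N-2\nu l}$, so that $\tau_t-t\le\tau_{t+2}-t$ has bounded moments on this event. Thus $\|\tau_t-t-(\tau_0-t)_+\|_p\le C$.

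Converting back to heights, we obtain for every $\delta>0$ and $p\ge1$

$$\big\|l(x)-(l(0)-\theta|x|)_+\big\|_p\le\delta\|l(0)\|_p+C_{\delta,p}.\tag{24}$$

This holds for all $x$ and any law of $l(0)$, even one that depends on the sample. The constant is independent of $\alpha$. Equation (24) is the rigidity that Ref. [1] anticipated for random bonds.

*Height of the meniscus.* Put $\tilde F=F-F^\theta$. Equations (22) and (23) give

$$\big|\ln\Psi(b+y,0)+\theta y-B^\theta(y)+\tilde F(y/\theta)\big|\le\ln2+\sup_{|t-y/\theta|\le\delta y+\mathcal N}|\tilde F(t)-\tilde F(y/\theta)|.\tag{25}$$

The variance of the centred variable $B^\theta(y)+F^\theta(y/\theta)$ is given by Eq. (13) with $T=y/\theta$. It equals twice the mean height above the contact wall at $T$, which is $o(y)$ by Eq. (24). The auxiliary contact wall therefore drops out of Eq. (25) on the scale $\sqrt y$.

After diffusive rescaling, all the processes in Eq. (25) are tight with continuous limits. Letting $n\to\infty$ and then $\delta\to0$, Eq. (20) gives, locally uniformly in law,

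$$n^{-1/2}[\ln\Psi(ny,0)+\theta ny]\to\sqrt{\sigma^2/\theta}\,B(y).\tag{26}$$

Equations (17) and (25) also bound $\sup_{l\le n}|\ln\Psi(l,0)+\theta l|$ by $C\sqrt n$ in every $L^p$.

Let $\ell=\sigma^2/(\theta\epsilon^2)$ and $U(l)=\ln(\Psi_L\Psi_R)+2\alpha l$. By Eq. (26), $U(\ell y)/(\epsilon\ell)\to\sqrt2B(y)-2y$.

To control the tail, apply the supremum bound on dyadic scales. For $R\ge1$, outside an event of probability $C_pR^{-p}$, we have $|U(l)+2\epsilon l|\le\frac\epsilon2\max(l,R\ell)$ for all $l$. This implies $Q(l(0)>R\ell)\le Ce^{-\epsilon R\ell}$. All moments of $l(0)/\ell$ are therefore bounded.

As $\epsilon\ell\to\infty$, the weight $e^U$ concentrates at the unique maximum of the limit. Hence $l(0)/\ell\to L$. Together with Eq. (24), this proves Eq. (2).

*Scaling functions.* The density of $L$ is known [7,8]:

$$p(s)=2\big[e^{-s}/\sqrt{\pi s}-\operatorname{erfc}\sqrt s\big].\tag{27}$$

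Integrating twice, we find that $\mathbb E\langle l(s\xi_F)\rangle/\ell\to\phi(|s|)$, where

$$\phi(s)=\big(\tfrac14-s-s^2\big)\operatorname{erfc}\sqrt s+\big(\tfrac12+s\big)\sqrt{s/\pi}\,e^{-s}.\tag{28}$$

For large $s$, $\phi\simeq s^{-3/2}e^{-s}/\sqrt\pi$. For small $s$, $\phi\simeq\frac14-s+8s^{3/2}/(3\sqrt\pi)$. This confirms the singularity $s^{1/\zeta}$ predicted in Ref. [1], with wandering exponent $\zeta=2/3$.

*Covariance.* Near planar wetting, Eq. (14) gives $l_\pi(\epsilon)\simeq1/(4\epsilon^2)$. Therefore

$$\lim_{\alpha\uparrow\theta}\frac{\mathbb E\langle l(0)\rangle}{l_\pi(\theta-\alpha)}=\frac{\sigma^2}\theta .\tag{29}$$

The ratio is one for contact potentials. Its pure analogue is one for every potential of finite range. With disorder it can be arbitrarily large, as we now show.

Restore $\Delta$, keeping $\Sigma=1$, so that the ratio is $\sigma^2/\Delta\theta\ge m_r^2/r\theta$. Let $\Delta\to0$ at a fixed wall. The quenched growth rate tends to the pure one, since it lies between the annealed rate and $\mathbb E\ln\underline Z_{0,T}/T$ for every $T$. It is also convex in the strength of a perturbation of $W$ on $[0,r]$. Hence $\liminf m_r\ge\int_0^r\psi_0^2$, where $\psi_0$ is the pure ground state.

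Now choose a smooth positive $\psi_0$, proportional to $e^{-\theta_0l}$ above $b$, with $\int_0^r\psi_0^2=\frac12$. It is the ground state of $W=\psi_0''/2\psi_0-\theta_0^2/2$, with the matching boundary condition. The lower limit of the ratio is at least $1/(4r\theta_0)$, and $r$ can be as small as we wish.

## VI. The correlation length across the wedge

We return to contact potentials. Let $G(x)=\mathbb E[\langle l(0)l(x)\rangle-\langle l(0)\rangle\langle l(x)\rangle]$, and let $\delta l(x)$ be the excess of $\mathbb E\langle l(x)\rangle$ over its planar value. With $\bar\alpha=\max(\alpha,\alpha_*)$, we prove that

$$-\lim_{x\to\infty}\frac{\ln G(x)}x=-\lim_{x\to\infty}\frac{\ln\delta l(x)}x=\bar\alpha\,\kappa(\theta-\bar\alpha).\tag{30}$$

In the original units this is Eq. (3).

By (b), for two independent copies $l,l'$ in one sample,

$$G(x)=\mathbb E\big\langle[l(0)-l'(0)][l(x)-l'(x)];\ l>l'\text{ on }[0,x]\big\rangle.\tag{31}$$

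The upper copy avoids the wall, so $G\le\mathbb E\langle l(0)l(x);\tau>x\rangle$. Coupling with the planar interface similarly gives $\delta l\le\mathbb E\langle l(x);\tau>x\rangle$. All moments of $l(x)$ are bounded uniformly in $x$, by Eq. (24). Hölder's inequality and Eq. (16) then give the upper bounds on $G$ and $\delta l$.

We also have $\partial_\alpha\delta l=2G\ge0$. By Fatou's lemma and continuity of the rate, a lower bound on $G$ at every $\alpha$ gives the same bound on $\delta l$. It remains to bound $G$ from below. We do so with rare samples in which the wall is weakened and a favourable line lies above it. Such lines are familiar from the upper tail theory of KPZ growth [20].

Set

$$\lambda=\min(\theta-\bar\alpha,1),\qquad a=\theta-\lambda,\qquad s=2\bar\alpha-\theta+\lambda/2,\qquad d=\Lambda_0'(\lambda).$$

Then $s\ge0$, with $s=0$ for $\alpha\le\alpha_*$, and $a-s\ge\lambda/2$.

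Fix a small $\eta$ with $m=\eta^{-3}$ an integer. Divide $[0,x]$ at $t_j=jT$, where $T=x/m$. Put $D=\eta x$ and $z=l-10D-s(x-t)$. The *tube* is the region $|z|\le D$. A path is *regular* if, within each block, $z$ stays within $D$ of its initial value. Terms $o(x)$ refer to fixed $\eta$.

Take independent white noises $V_1,V_2$ on the plane, and let $V$ equal $V_2$ in the tube and $V_1$ elsewhere. We define a law $\mathbb P^*$ by three independent reweightings. Below, "typically" means with $\mathbb P^*$-probability tending to one.

(i) *The wall.* Reweight by $\mathcal Z_1^{-\lambda}$, where $\mathcal Z_1=\mathcal Z(-\theta;a,a)$ is built from $V_1$ and auxiliary Brownian end weights. Cut this system at $t_j$. Its law is the product of the two one-sided laws in Eq. (10), times a square-integrable density proportional to $Y^{-\lambda}$, where $Y$ is the overlap of the two normalized profiles.

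The law of the auxiliary height at the cut is thus independent of $j$ and $x$. By Eq. (12), the auxiliary solution issued from the right end typically equals $\Theta_ae^{o(x)}$ at every cut, uniformly for $l=O(x)$, where

$$\Theta_a(l,t)=e^{-al+f_a(x-t)}.$$

Likewise $\mathcal Z_1=e^{f_ax+o(x)}$. By Eq. (11), the logarithm of this reweighting factor is typically $x(a\lambda^2/2+\lambda^3/6)+o(x)$.

(ii) *The tube.* Let $S$ be the weight of the paths that stay in the tube and have both ends in $0\le z\le1$, computed with the elastic energy of $z$. Reweight by $S^\lambda$.

In the same frame, integrate the wall-free propagator across block $j$ over its final point. Let $K_j$ be the supremum of the result over starting points $|z|\le4D$. In the noise $V_2$, we have $S\le\prod_jK_j$, with independent factors. Before reweighting,

$$\mathbb EK_j^\mu\le e^{T\Lambda_0(\mu)+o(x)}\quad(\mu>0),\qquad \mathbb ES^\lambda\ge e^{x\Lambda_0(\lambda)-o(x)}.\tag{32}$$

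For the first bound, let $J=\iint e^{-y^2/3}Z_{1,T}(y,z')\,dy\,dz'$. By Eq. (7), the supremum over a unit interval is at most $e^{\mathcal N}J$, while $\int Z_{-1,T}(0,z')dz'\ge e^{-\mathcal N}J$. Here $\mathcal N$ is independent of $J$. Now use Eq. (9) and sum over unit intervals.

For the second bound, restrict each $z(t_j)$ to $[0,1]$. Since $\lambda\le1$, Jensen's inequality reduces the problem to point-to-point moments in single blocks. These are given by Eq. (9), because paths leaving the tube have negligible mean weight $O(e^{-x/4\eta})$.

Markov's inequality, with exponents slightly above and below $\lambda$, now shows that typically

$$K_j\le e^{T(d+\eta)},\qquad|\ln S-xd|\le\eta x.\tag{33}$$

The bound on $K_j$ also holds in the composite noise $V$. Indeed, without reweighting (i), $V$ and $V_2$ have the same law. That reweighting is decreasing in $V_1$, so by FKG it can only make the bound more likely. The logarithm of factor (ii) is typically at most $x[\lambda^3/12+O(\eta)]$.

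(iii) *The left end.* Add a drift $\lambda$ on $[0,sx]$ to the Brownian motion in the physical left weight $e^{B'(l)-(\theta-2\alpha)l}$. The logarithm of this factor is typically $x\lambda^2s/2+o(x)$. The left weight is then at most $e^{al+o(x)}$ for $l=O(x)$. At the entrance of the tube it is $e^{x[s(s+\lambda/2)+O(\eta)]}$.

Adding the three costs, we typically have

$$\ln(d\mathbb P^*/d\mathbb P)\le x[\bar\alpha\lambda^2+O(\eta)].\tag{34}$$

Events of $\mathbb P$-probability below $e^{-x(\bar\alpha\lambda^2+1)}$ can therefore be ignored. By the midpoint tail bound, there is an $M$ such that paths with $l(0)\le Mx$ typically carry half of the physical weight $\mathcal Z$. Irregular paths with $l(0)\le Mx$ have $\mathbb P$-mean weight at most $e^{Cx-cx/\eta}$, with $C,c$ independent of $\eta$. They are thus negligible, in both the physical and the auxiliary system. The remaining paths stay at heights $O(x)$.

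We next bound $\mathcal Z$ from above. Define

$$\Theta_s=\Theta_ae^{(a-s)z},\qquad\Theta_\pm=\Theta_ae^{\pm3D(a-s)},\qquad\Theta=\max\{\Theta_-,\min(\Theta_s,\Theta_+)\}.$$

Propagate such a function backwards across one block, using regular paths only. For paths that avoid the tube, (i) shows that $\Theta_\pm$ is reproduced up to a factor at most $e^{\eta T}$. For paths starting in $|z|\le4D$, Eq. (33) shows the same for $\Theta_s$, with factor at most

$$K_j\,e^{-T[(a-s)^2/2-1/24]}\le e^{\eta T}.$$

The last step uses $a-s\ge\lambda/2$. There are four cases for the starting point.

- If $z\ge3D$, the path avoids the tube, and we use $\Theta\le\Theta_+$.
- If $-2D\le z<3D$, then $\Theta\le\Theta_s$ along the path.
- If $-4D\le z<-2D$, the path avoids the tube, and we use $\Theta\le\Theta_-+\Theta_s$.
- If $z<-4D$, then $\Theta=\Theta_-$ along the path.

In each case the result is at most $2e^{\eta T}\Theta$. The right end weight is at most $e^{O(\eta x)}\Theta(l,x)$, and the left one is bounded in (iii). Iterating over the $m$ blocks gives $\mathcal Z\le e^{x[f_a+O(\eta)]}$.

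Finally, let $\Gamma_1$ be the set of regular paths with $l(t_j)\le D$ at every cut. They stay below $2D$ and so see only $V_1$. By (i) they carry most of $\mathcal Z_1$. Changing to the physical end weights costs $e^{O(\eta x)}$, so $Q(\Gamma_1)\ge e^{-O(\eta x)}$.

Let $\Gamma_2$ be the set of paths counted by $S$. By (ii) and (iii),

$$\frac{\ln Q(\Gamma_2)}x\ge s\Big(s+\frac\lambda2\Big)+d-\frac{s^2}2-f_a-O(\eta)=-2\bar\alpha(\theta-\bar\alpha-\lambda)-O(\eta).$$

The two families are disjoint and separated by more than one unit at both ends. Equation (31) therefore gives $G\ge\mathbb E[Q(\Gamma_1)Q(\Gamma_2)]$. With Eq. (34),

$$\liminf_{x\to\infty}\frac{\ln G(x)}x\ge-\bar\alpha[\lambda^2+2(\theta-\bar\alpha-\lambda)]-O(\eta)=-\bar\alpha\,\kappa(\theta-\bar\alpha)-O(\eta).$$

The equality holds because $\lambda$ is either $\theta-\bar\alpha$ or $1$. Letting $\eta\to0$ completes the proof of Eq. (30).

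## VII. Conclusions

The breather mode picture survives random-bond disorder for every bounded potential of finite range with $\theta>0$. The meniscus is flat, and its height is selected by the Gaussian fluctuations of the wall free energy over the filled region. This gives the universal profile (28) and the amplitude $\sigma^2$ in Eq. (2). It also shows that equality of the wedge and planar amplitudes requires the special relation $\sigma^2=\Sigma\Delta\theta$, which contact potentials satisfy.

For these potentials the geometric meaning of $\xi_F$ is exact. For $\alpha\ge\alpha_*$, it is the decay length $1/\kappa$ of the midpoint distribution divided by $\alpha$. The non-thermodynamic singularity lies at $\theta=2\alpha+\min(\alpha,\Delta/2)$. In strong disorder, the rare interfaces constructed in Sec. VI descend to the wall with relative slope $(3\alpha-\theta)/2$, which vanishes at $\theta=3\alpha$.

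Our results concern the shallow wedge Hamiltonian at coexistence. Equation (30) gives exponential rates but not prefactors. Long-ranged potentials, and the exact correlation length of a general wall away from filling, remain open.
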